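\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{constr}{Construction}
\newtheorem{note}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{A Short Proof of Access-Optimal MDS Code Conversion \\ in the Merge Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convertible code allows a storage system to merge $\lambda$ codewords of an $[n^I,k^I]$ code into one codeword of an $[n^F,\lambda k^I]$ code without reading all the data. Ramkumar, Kong, Sai, Vajha and Krishnan proved that this can be done between MDS codes at the least possible access cost, for all parameters and over every field of size $q\ge\max\{n^I,n^F\}-1$. We give a short, self-contained proof of their theorem. Both codes are written in systematic form, with parity entries $h(x)/(x-y)$ for a single polynomial $h$. The MDS property and the conversion procedure then follow from the same fact, namely that the Lagrange polynomials form a basis. The proof uses no parity-check matrices, no puncturing step and no results on Reed--Solomon codes, and it needs no separate argument for $n^I-k^I>n^F-\lambda k^I$ or for codes of length $q+1$.
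\end{abstract}

\begin{IEEEkeywords}
Convertible codes, MDS codes, access cost, Cauchy matrices, Lagrange interpolation
\end{IEEEkeywords}

\section{Introduction}
Disks fail at different rates over their lifetime, so a storage system can save space by changing its erasure code from time to time~\cite{KRG}. To make such changes cheap, Maturana and Rashmi introduced \emph{convertible codes}~\cite{MR}. In the \emph{merge regime}, $\lambda\ge2$ codewords of an initial $[n^I=k^I+r^I,k^I]$ MDS code are turned into one codeword of a final $[n^F=\lambda k^I+r^F,\lambda k^I]$ MDS code. The \emph{access cost} counts the symbols that are read or written. For linear codes, it is shown in~\cite{MR} that re-encoding from scratch is optimal unless $r^F\le\min\{k^I,r^I\}$. In that range at least $\lambda r^F$ reads and $r^F$ writes are necessary.

The first codes to meet this bound for all parameters needed very large fields~\cite{MR,CMR}. Kong~\cite{Kong} obtained linear field size under a divisibility condition, through a map between spaces of polynomials. Ge, Cai and Tang~\cite{GCT} reached $q\ge\max\{n^I,n^F\}-1$ in a model that lets the initial codewords come from different codes. Ramkumar, Kong, Sai, Vajha and Krishnan~\cite{RKSVK} proved this bound for all parameters with one common initial code, and theirs is the theorem that concerns us. By the MDS conjecture, the bound should be best possible apart from trivial codes and certain codes of length $q+2$. Other approaches use automorphisms of the rational function field~\cite{SFG} or a Chinese remainder theorem for skew polynomials~\cite{GCT2}. The first of these restricts the parameters, and the second does not aim at the smallest field.

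The two works known to us that reach this field size for all parameters, \cite{GCT} and~\cite{RKSVK}, are based on parity-check matrices of extended generalized Reed--Solomon (GRS) codes. Both take the MDS property of these codes as known. Both also need the parity-check matrix of a punctured code, because a check involves parity symbols that must not be read. The proof in~\cite[Sec.~IV]{RKSVK} has three stages. For $r^I=r^F$, the conversion matrices are obtained by conjugating with a Vandermonde matrix. For $r^I>r^F$, column multipliers and a banded matrix eliminate the unread symbols. This elimination is then repeated for doubly-extended codes.

\subsection{Our Contributions}
We give a new proof of the main theorem of~\cite{RKSVK}, that is, of Theorem~5 and Corollary~2 there, together with Theorems~3 and~4. (Numbering refers to the arXiv versions throughout.) The idea is to multiply row $x$ of a Cauchy matrix $1/(x-y)$ by the polynomial $h(x)$ whose roots are the labels of the parity symbols to be read. The matrix stays superregular, and the columns with those labels become a basis of the polynomials of degree less than $r^F$. This space is invariant under $x\mapsto\theta x$, which gives the conversion.

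The three stages above are then unnecessary. An unread parity symbol is a column that we never look at, so nothing has to be eliminated. The extended coordinate is one more column of the same formula. The lemma that gives the conversion also gives the MDS property. The entire argument consists of Lemma~\ref{lem:basis}, two paragraphs for Theorem~\ref{thm:main}, and the choice of points in Corollary~\ref{cor:main}.

What is new is the proof. The codes are those of~\cite{RKSVK} up to scaling of parity symbols, as we verify in Proposition~\ref{prop:same}. Several ingredients also come from earlier work.
\begin{itemize}
\item Conversion through linear relations among columns of parity matrices is the block-reconstructibility of~\cite{MR}.
\item Condition (C2) below is the polynomial form of Kong's condition~\cite[Cor.~II.1]{Kong}. Kong meets it by dilations, and applies it to Lagrange polynomials at one step of a longer computation~\cite[Sec.~II-C]{Kong}. The use of consecutive powers of a primitive element is from~\cite{RKSVK}.
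\item Superregularity of scaled and extended Cauchy matrices, and their relation to GRS codes, are classical~\cite{RS}. We prove the little that we need.
\end{itemize}
The paper~\cite{RKSVK} contains a separate result on the bandwidth cost of vector codes, which we do not revisit.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $k=k^I$. The space of polynomials over $\F$ of degree less than $t$ is $\F^{<t}[x]$. We put $\PP=\F\cup\{\infty\}$ and adopt the convention that \emph{the factor $x-\infty$ stands for $1$}. For $T\subseteq\PP$, let
\[
h_T(x)\triangleq\prod_{y\in T}(x-y).
\]

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} gives the definitions and the one lemma that we use. Section~\ref{sec:main} proves the theorem and relates our codes to those of~\cite{RKSVK}. Section~\ref{sec:variants} derives the other access-optimal codes of~\cite{RKSVK} from the same construction, and Section~\ref{sec:concl} concludes.

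\section{Preliminaries}\label{sec:prelim}

\subsection{Access-Optimal Convertible Codes}
The code generated by $[\mathbf I~\mathbf P]$ is the systematic code with \emph{parity matrix} $\mathbf P$. We call $\mathbf P$ \emph{superregular} if all its square submatrices are nonsingular. In this case the code is MDS. Indeed, a message of weight $w\ge1$ cannot have $w$ zero parity symbols, since that would give a singular $w\times w$ submatrix. If $\mathbf P$ has $r$ columns, the codeword therefore has weight at least $w+r-(w-1)=r+1$.

\begin{defn}[\cite{MR}]
Let $1\le r^F\le\min\{k,r^I\}$. An \emph{access-optimal $(n^I,k;n^F,\lambda k)$ MDS convertible code} consists of an $[n^I,k]$ MDS code $\mathcal C^I$, an $[n^F,\lambda k]$ MDS code $\mathcal C^F$, and a procedure that turns any $\lambda$ codewords of $\mathcal C^I$ into a codeword of $\mathcal C^F$. The procedure must keep $k$ symbols of each initial codeword unchanged, and compute the remaining $r^F$ symbols by reading $\lambda r^F$ symbols in total.
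\end{defn}

\subsection{The Lagrange Basis}
\begin{lem}\label{lem:basis}
For every nonempty $T\subseteq\PP$, the polynomials $h_{T\setminus\{y\}}$, $y\in T$, form a basis of $\F^{<|T|}[x]$.
\end{lem}
\begin{IEEEproof}
These are $|T|$ polynomials of degree less than $|T|$. Suppose that $\sum_{y\in T}u_yh_{T\setminus\{y\}}=0$. At a point $z\in T\cap\F$, all of the polynomials vanish except the one with $y=z$, so $u_z=0$. At most the term $y=\infty$ is left, and its coefficient must then be zero too.
\end{IEEEproof}

\section{A Short Proof for All Parameters}\label{sec:main}

\subsection{Construction and Proof}
Message symbols will be labelled by points of $\F$, and parity symbols by points of $\PP$.

\begin{constr}\label{constr:main}
Let $A_\ell=\{a_{\ell,1},\dots,a_{\ell,k}\}\subseteq\F$, $\ell\in[\lambda]$, be sets of size $k$, and let $B^F\subseteq B^I\subseteq\PP$ have sizes $r^F$ and $r^I$. Assume the following.
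\begin{itemize}
\item[] (C1) The sets $A_1,\dots,A_\lambda,B^F$ are pairwise disjoint, and $A_1\cap B^I=\emptyset$.
\item[] (C2) For all $\ell\in[\lambda]$ and $p\in\F^{<r^F}[x]$, there is $\tilde p\in\F^{<r^F}[x]$ with $p(a_{\ell,i})=\tilde p(a_{1,i})$ for all $i\in[k]$.
\end{itemize}
Put $h=h_{B^F}$. For disjoint $A\subseteq\F$ and $B\subseteq\PP$, let $\mathbf P(A,B)$ be the matrix with entries
\begin{equation}\label{eq:P}
P(x,y)\triangleq\frac{h(x)}{x-y},\qquad x\in A,\ y\in B.
\end{equation}
Let $\mathcal C^I$ and $\mathcal C^F$ be the systematic codes with parity matrices
\[
\mathbf P^I=\mathbf P(A_1,B^I),\qquad \mathbf P^F=\mathbf P(A_1\cup\dots\cup A_\lambda,B^F).
\]
\end{constr}

\begin{thm}\label{thm:main}
The codes $\mathcal C^I$ and $\mathcal C^F$ are MDS. Any $\lambda$ codewords of $\mathcal C^I$ can be merged into a codeword of $\mathcal C^F$ by keeping their message symbols and reading only their parity symbols labelled by $B^F$. Hence, for $r^F\le k$, they form an access-optimal MDS convertible code.
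\end{thm}

\begin{IEEEproof}
\emph{MDS property.} Both parity matrices have the form $\mathbf P(A,B)$ with $B^F\subseteq B$ and $A\cap B=\emptyset$. Take a square submatrix with rows $S$ and columns $T$, and multiply each row $x$ by the nonzero scalar $h_T(x)/h(x)$. Column $y$ now lists the values of $h_{T\setminus\{y\}}$ on $S$. By Lemma~\ref{lem:basis}, a dependence among the columns would give a nonzero polynomial of degree less than $|T|=|S|$ with $|S|$ roots. This is impossible, so both matrices are superregular.

\emph{Conversion.} For $b\in B^F$, the entry $P(x,b)$ is the value of the polynomial $p_b\triangleq h_{B^F\setminus\{b\}}$. By Lemma~\ref{lem:basis}, the $p_b$ form a basis of $\F^{<r^F}[x]$. So (C2) gives constants $\eta_{\ell,b,y}$ such that
\[
p_b(a_{\ell,i})=\sum_{y\in B^F}\eta_{\ell,b,y}\,p_y(a_{1,i})\qquad\text{for all }i\in[k].
\]
Let the $\ell$-th initial codeword have message symbols $m^\ell_i$ and parity symbols $c^\ell_y=\sum_i m^\ell_iP(a_{1,i},y)$. The final codeword with message symbol $m^\ell_i$ at $a_{\ell,i}$ has the parity symbols
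\begin{equation}\label{eq:conv}
d_b=\sum_{\ell\in[\lambda]}\sum_{i\in[k]}m^\ell_i\,p_b(a_{\ell,i})=\sum_{\ell\in[\lambda]}\sum_{y\in B^F}\eta_{\ell,b,y}\,c^\ell_y,\qquad b\in B^F.
\end{equation}
The right-hand side involves only the $\lambda r^F$ symbols $c^\ell_y$ with $y\in B^F$.
\end{IEEEproof}

\begin{cor}[Main theorem of \cite{RKSVK}]\label{cor:main}
Let $\lambda\ge2$ and $1\le r^F\le\min\{k,r^I\}$. For every prime power $q\ge\max\{k+r^I,\lambda k+r^F\}-1$, there is an explicit access-optimal $(k+r^I,k;\lambda k+r^F,\lambda k)$ MDS convertible code over $\F$.
\end{cor}

\begin{IEEEproof}
Let $\gamma$ be a primitive element, and list the $q+1$ points of $\PP$ as
\[
1,\ \gamma,\ \gamma^2,\ \dots,\ \gamma^{q-2},\ 0,\ \infty.
\]
Cut the first $\lambda k$ points into consecutive blocks $A_1,\dots,A_\lambda$. Let $B^F$ be the last $r^F$ points and $B^I$ the last $r^I$ points. Then (C1) holds because both code lengths are at most $q+1$. If $r^F\ge2$, then $\lambda k\le q-1$, so $a_{\ell,i}=\gamma^{(\ell-1)k}a_{1,i}$ and (C2) holds with $\tilde p(x)=p(\gamma^{(\ell-1)k}x)$. If $r^F=1$, then (C2) concerns only constants and is trivial. Now apply Theorem~\ref{thm:main}.
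\end{IEEEproof}

\begin{example}
Let $q=11$, $\gamma=2$, $k=4$, $\lambda=2$, $r^I=4$ and $r^F=3$. Then $A_1=\{1,2,4,8\}$, $A_2=5A_1$, $B^I=\{3,6,0,\infty\}$ and $B^F=\{6,0,\infty\}$. We have $p_6=x$, $p_0=x-6$ and $p_\infty=h=x(x-6)$, so
\[
p_6(5x)=5p_6(x),\qquad p_0(5x)=p_0(x)+4p_6(x),\qquad p_\infty(5x)=3p_\infty(x)-p_6(x).
\]
Two codewords of the $[8,4]$ initial code are merged into a codeword of the $[11,8]$ final code by writing
\[
d_6=c^1_6+5c^2_6,\qquad d_0=c^1_0+c^2_0+4c^2_6,\qquad d_\infty=c^1_\infty+3c^2_\infty-c^2_6.
\]
\end{example}

\subsection{Connections to the Parity-Check Construction in \cite{RKSVK}}
The proof of Corollary~\ref{cor:main} is complete. We now check that Theorem~\ref{thm:main} also gives \cite[Thms.~3--5]{RKSVK} as stated there, for all admissible point sets and for the very same codes.

Let $\mathbf V_{X,r}$ have the column $(1,x,\dots,x^{r-1})^T$ for each $x\in X\cap\F$, and the column $(0,\dots,0,1)^T$ if $\infty\in X$. In our notation, those theorems assume (C1) and $\mathbf V_{A_\ell,r^F}=\mathbf D_\ell\mathbf V_{A_1,r^F}$ for invertible matrices $\mathbf D_\ell$. Theorems~3 and~4 there have $\infty\notin B^I$, and Theorem~5 has $\infty\in B^F$. Multiplying the matrix identity on the left by the coefficient vector of $p$ gives (C2). The initial and final codes of~\cite{RKSVK} are defined by the parity-check matrices
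\begin{equation}\label{eq:H}
[\mathbf V_{A,|B|}~\mathbf V_{B,|B|}]\cdot\mathrm{diag}(v_z\mid z\in A\cup B),
\end{equation}
with $(A,B)=(A_1,B^I)$ and $(A,B)=(A_1\cup\dots\cup A_\lambda,B^F)$, respectively. In both cases $v_a=h(a)/h_B(a)$ for $a\in A$, and $v_z\ne0$ for $z\in B$.

\begin{prop}\label{prop:same}
The code defined by \eqref{eq:H} is the systematic code with parity matrix $\mathbf P(A,B)$, up to multiplying each parity symbol by a nonzero constant.
\end{prop}

\begin{IEEEproof}
Multiply \eqref{eq:H} on the left by the matrix whose rows are the coefficient vectors of $h_{B\setminus\{y\}}$, $y\in B$. This matrix is invertible by Lemma~\ref{lem:basis}. In row $y$ of the product, the entry at $a\in A$ is $v_ah_{B\setminus\{y\}}(a)=P(a,y)$. The entry at $z\in B\cap\F$ is $v_zh_{B\setminus\{y\}}(z)$. If $\infty\in B$, the entry at $z=\infty$ is $v_\infty$ times the coefficient of $x^{|B|-1}$ in $h_{B\setminus\{y\}}$. In either case the entry at $z$ is nonzero exactly when $z=y$. So the product is $[\mathbf P(A,B)^T~\boldsymbol\Delta]$ with $\boldsymbol\Delta$ diagonal and invertible.
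\end{IEEEproof}

Scaling parity symbols affects neither the MDS property nor the choice of symbols that are kept and read. Thus \cite[Thms.~3--5]{RKSVK} follow from Theorem~\ref{thm:main}.

\section{Variants of the Construction}\label{sec:variants}
Nothing in this section is needed for the main theorem.

\subsection{Per-Symbol Access-Optimal Codes}
Following~\cite{RKSVK}, an access-optimal code is \emph{per-symbol access-optimal} if each new symbol depends on just one symbol of each initial codeword. The way to achieve this, used in~\cite{RKSVK,SFG}, is to choose maps that permute the parity labels.

\begin{prop}\label{prop:per}
Assume (C1), and let $a_{\ell,i}=\sigma_\ell(a_{1,i})$, where each $\sigma_\ell$ is an invertible affine map of $\F$, extended by $\sigma_\ell(\infty)=\infty$, that permutes $B^F$. Then (C2) holds, and each $d_b$ in \eqref{eq:conv} depends on one symbol of each initial codeword.
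\end{prop}
\begin{IEEEproof}
For (C2), take $\tilde p=p\circ\sigma_\ell$. Comparing linear factors shows that $p_b\circ\sigma_\ell$ is a scalar multiple of $p_y$ with $y=\sigma_\ell^{-1}(b)$.
\end{IEEEproof}

Let $H$ be a subgroup of $\F^*$ or of $(\F,+)$, of order $s\ge\lambda$ and index at least $k+1$. Let $A_1$ consist of representatives of $k$ cosets other than $H$. Let $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_\lambda$ be the multiplications, respectively translations, by distinct elements of $H$. Then Proposition~\ref{prop:per} applies with $B^I=B^F$ equal to $H$, $H\cup\{0\}$ or $H\cup\{0,\infty\}$ in the multiplicative case, and to $H$ or $H\cup\{\infty\}$ in the additive case. A smaller $r^F$ is obtained by omitting new symbols. These are the five parameter families of~\cite[Sec.~III]{RKSVK}.

\subsection{Other Initial and Final Codes}
\begin{note}[Final length $q+2$]
Let $q$ be even and $r^F=3\le\min\{k,r^I\}$. Then $q\ge\max\{n^I-1,n^F-2\}$ suffices, which includes the triply-extended case $r^I=r^F=3$ of~\cite[Rem.~6]{RKSVK}. Choose $A_\ell$, $B^F$, $B^I$ and $\mathcal C^I$ as in Corollary~\ref{cor:main}, noting that $\lambda k\le q-1$ and $A_1\cap B^I=\emptyset$. Replace row $x$ of $\mathbf P^F$ by $(1,x,x^2)$. This matrix is superregular (see also~\cite{CMR}): its entries are nonzero, its $2\times2$ minors are $x'-x$, $(x'-x)^2$ and $xx'(x'-x)$, and its $3\times3$ minors are Vandermonde determinants. Its columns are again given by polynomials in $\F^{<r^F}[x]$, so the conversion step is unchanged.
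\end{note}

\begin{note}[Distinct initial codes]
If the initial codes may differ, as in~\cite{GCT}, then (C2) can be dropped and the $A_\ell$ may have different sizes. Give the $\ell$-th code the parity matrix $\mathbf P(A_\ell,B_\ell)$, where $B_\ell\supseteq B^F$ is disjoint from $A_\ell$. The MDS argument is the same, and the conversion is just $d_b=\sum_\ell c^\ell_b$.
\end{note}

\section{Conclusion}\label{sec:concl}
We proved the theorem of Ramkumar et al.\ on access-optimal MDS convertible codes from the single formula~\eqref{eq:P}. Linear independence of the Lagrange polynomials makes both codes MDS, and their spanning property gives the conversion. In general the coefficients in~\eqref{eq:conv} mix several parity symbols of a codeword. Our proof therefore does not settle the question raised in~\cite{RKSVK} of per-symbol access-optimality over small fields for all parameters.

\begin{thebibliography}{9}
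\bibitem{KRG}
S.~Kadekodi, K.~V. Rashmi, and G.~R. Ganger, ``Cluster storage systems gotta have HeART: Improving storage efficiency by exploiting disk-reliability heterogeneity,'' in \emph{Proc. USENIX FAST}, 2019.

\bibitem{MR}
F.~Maturana and K.~V. Rashmi, ``Convertible codes: Enabling efficient conversion of coded data in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~7, pp. 4392--4407, 2022.

\bibitem{CMR}
S.~Chopra, F.~Maturana, and K.~V. Rashmi, ``On low field size constructions of access-optimal convertible codes,'' in \emph{Proc. IEEE ISIT}, 2024, arXiv:2405.09010.

\bibitem{Kong}
X.~Kong, ``Locally repairable convertible codes with optimal access costs,'' \emph{IEEE Trans. Inf. Theory}, 2024, arXiv:2308.06802.

\bibitem{GCT}
S.~Ge, H.~Cai, and X.~Tang, ``MDS generalized convertible code,'' arXiv:2407.14304, 2024. See also ``MDS irregular convertible code,'' \emph{IEEE Trans. Inf. Theory}, vol.~72, no.~9, pp. 6422--6434, 2026.

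\bibitem{RKSVK}
V.~Ramkumar, X.~Kong, G.~Y. Sai, M.~Vajha, and M.~N. Krishnan, ``On MDS convertible codes in the merge regime,'' arXiv:2508.06219, 2025.

\bibitem{SFG}
H.~Shi, W.~Fang, and Y.~Gao, ``Bounds and optimal constructions of generalized merge-convertible codes for code conversion into LRCs,'' arXiv:2504.09580, 2025.

\bibitem{GCT2}
S.~Ge, H.~Cai, and X.~Tang, ``Convertible polynomial evaluation codes in the merge regime: A skew-polynomial framework,'' arXiv:2608.24179, 2026.

\bibitem{RS}
R.~M. Roth and G.~Seroussi, ``On generator matrices of MDS codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, pp. 826--830, 1985.
\end{thebibliography}

\end{document}
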